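\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title{A Simple Linear-Time $3/2$-Approximation for\\
Preemptive Scheduling with Batch Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider preemptive makespan minimization for $n$ jobs in $c$ classes on $m$
identical machines, where a machine has to be set up each time it turns to a new
class. The main theorem of Deppert and Jansen (SPAA 2019) is a $3/2$-approximation
for this problem with running time $\oh(n\log(c+m))\le\oh(n\log n)$. Their proof
uses a continuous knapsack problem, a transformation of optimal schedules, and a
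search technique called Class Jumping.

We give a short, self-contained proof that needs none of the three, and it lowers
the running time to $\oh(n)$. A makespan guess is tested by two load inequalities,
a greedy pass and a wrap-around rule build the schedule, and a median search finds
the guess.
\end{abstract}

\section{Introduction}

Without setup times, preemptive scheduling on identical machines is solved by
McNaughton's wrap-around rule~\cite{McN}. With setup times, every cut made by that
rule has a price, and the problem becomes NP-hard.

An instance of $\mathrm{P}\,|\,\mathrm{pmtn},\mathrm{setup}=s_i\,|\,C_{\max}$
consists of $m$ identical machines and $n$ jobs, partitioned into nonempty classes
$C_1,\dots,C_c$. Job $j$ has a processing time $t_j$ and class $i$ has a setup time
$s_i$, all positive integers. Jobs may be cut into pieces, but no two pieces of one
job may run at the same time. A machine executes one piece or one setup at a time.
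It needs an uninterrupted setup of length $s_i$ before its first piece of class $i$,
and again whenever it returns to class $i$ from another class. We want to minimize
the makespan, and we write $\OPT$ for the optimum.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Ratio & Running time & Source\\ \hline
$2-1/(\lfloor m/2\rfloor+1)$ & $\oh(n)$ & Monma and Potts \cite{MP93}\\
$3/2+\varepsilon$ & $\oh(n\log(1/\varepsilon))$ & Deppert and Jansen \cite{DJ}\\
$3/2$ & $\oh(n\log(c+m))$ & Deppert and Jansen \cite{DJ}\\
$4/3+\varepsilon$ & $\oh(n^2\log(1/\varepsilon))$ & Deppert, Fischer and Jansen \cite{DFJ}\\
$3/2$ & $\oh(n)$ & this paper\\ \hline
\end{tabular}
\caption{Results for unrestricted instances of the preemptive problem}
\end{table}

\para{Related results.}
Monma and Potts proved NP-hardness for two machines~\cite{MP89} and later gave a
linear-time algorithm whose ratio tends to $2$~\cite{MP93}. Better ratios were first
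obtained under restrictions. Chen~\cite{Chen} came close to $3/2$ when every class
fits on one machine within time $\OPT$. For classes consisting of a single job,
Schuurman and Woeginger~\cite{SW} reached $4/3+\varepsilon$, and Jansen, Klein, Maack
and Rau~\cite{JKMR} gave an efficient approximation scheme.

Deppert and Jansen~\cite{DJ} achieved the ratio $3/2$ without restrictions. Their
paper also treats the splittable and the non-preemptive variant, which we do not
consider here. Deppert, Fischer and Jansen~\cite{DFJ} then improved the ratio to
$4/3+\varepsilon$. They distinguish ten types of classes, rely on a further
structural transformation of optimal schedules, and need quadratic time per makespan
guess.

\para{Our Contribution.}
We reprove the main theorem of~\cite{DJ}, with the running time improved to $\oh(n)$.
The only result we use without proof is that a median of $k$ numbers can be found in
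time $\oh(k)$~\cite{BFPRT}.

\para{Algorithmic Ideas.}
We keep the outer frame of~\cite{DJ}. The following ideas are theirs: the five types
of classes, Batch Wrapping, the reduction to nice instances and the way these are
scheduled, and cutting jobs so that one part runs early on a nearly full machine,
together with the reason for that cut. That a load bound makes a separate machine
count unnecessary for nice instances is observed in~\cite{DFJ}.

Three things are done differently.
\begin{itemize}
\item We test a second load inequality, in which a class that nearly fills a machine
is charged the whole machine. This inequality can be read off any schedule, so no
schedule has to be transformed.
\item The nearly full machines are filled greedily. If the greedy pass fills all of
them, the first inequality shows that the rest fits. If it runs out of jobs, the
second one does. This replaces the knapsack problem.
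\item A class is never forced onto more machines than it has jobs, so both
inequalities have only $\oh(n)$ breakpoints as functions of the guess. A standard
median search, as used by Brucker~\cite{Bru} for another problem, then replaces Class
Jumping.
\end{itemize}

\section{Preliminaries}

\para{Notation.}
Let $P_i=\sum_{j\in C_i}t_j$ and $a_i=s_i+P_i$, and let
$T_{\min}=\max\{s_i+t_j : 1\le i\le c,\ j\in C_i\}$. A job of class $i$ cannot start
before time $s_i$ and never runs in parallel with itself, so $\OPT\ge T_{\min}$.
Since $n$ machines suffice to reach $T_{\min}$, we may assume $m\le n$. Running times
count arithmetic operations and comparisons, as in~\cite{DJ}.

\para{Properties.}
Fix a guess $T\ge T_{\min}$. Class $i$ is \emph{expensive} if $s_i>T/2$ and
\emph{cheap} otherwise. Table~\ref{tab:types} refines this into five types and gives
each class two \emph{weights} $w_i$ and $v_i$. The numbers $k_i$ and $r_i$ are defined
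below.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Type & Condition & $w_i$ & $v_i$\\ \hline
long  & $s_i>T/2$ and $a_i>T$         & $k_iT$ & $k_iT$\\
large & $s_i>T/2$ and $3T/4<a_i\le T$ & $a_i$  & $T$\\
short & $s_i>T/2$ and $a_i\le 3T/4$   & $T/2$  & $T/2$\\ \hline
heavy & $T/4<s_i\le T/2$              & $a_i$  & $a_i$\\
light & $s_i\le T/4$                  & $a_i$  & $r_i$\\ \hline
\end{tabular}
\caption{Types and weights for a guess $T$}
\label{tab:types}
\end{table}

For a long class, $k_i\ge1$ is the integer with
\begin{equation}\label{eq:k}
k_i(T-s_i)<P_i\le(k_i+1)(T-s_i).
\end{equation}
A job $j$ of a light class $i$ is divided into a \emph{head} of length
$h_j=\min\{t_j,\,T/2-s_i\}$ and a \emph{tail} of length $t_j-h_j$. The job is
\emph{big} if its tail has positive length. Thus
\begin{equation}\label{eq:head}
s_i+h_j\le T/2,\qquad\text{and}\qquad h_j\ge T/4\ \text{ if $j$ is big.}
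\end{equation}
We let $r_i=s_i+\sum_{j\in C_i}(t_j-h_j)$ if $C_i$ contains a big job, and $r_i=0$
otherwise. So $r_i$ is what remains of the class when all its heads are taken away.

The next lemma is the form of Batch Wrapping~\cite{DJ,McN} that we need.

\begin{lemma}\label{lem:wrap}
Let $0\le x<y$ and $0\le x_0\le y$. Suppose we have $k\ge1$ machines, the first one
idle from time $x_0$ on and the others empty. Consider a set of classes whose setup
times are at most $x$, whose jobs have length at most $y-x$, and for which
\[
\sum_i a_i\le (y-x_0)+(k-1)(y-x).
\]
These classes can be scheduled by time $y$ so that no job starts before
$\min\{x_0,x\}$. The running time is linear in $k$ and the number of jobs.
\end{lemma}

\begin{proof}
Line up the classes, each as one setup followed by its jobs. Lay this sequence into
$[x_0,y]$ on the first machine and then into $[x,y]$ on the following machines,
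cutting at time $y$. By assumption it fits. A job $j$ that is cut runs in $[y-p,y]$
and in $[x,x+t_j-p]$ for some $p$. These intervals do not overlap, since
$t_j\le y-x$.

Now delete the fragments of all setups that were cut. A setup can only be missing
before the first job piece of a machine other than the first. That piece starts at
time $x$ or later and the machine is idle until then, so the setup can be inserted.
\end{proof}

\section{Overview}

\begin{theorem}\label{thm:main}
There is a $3/2$-approximation for
$\mathrm{P}\,|\,\mathrm{pmtn},\mathrm{setup}=s_i\,|\,C_{\max}$ with running time
$\oh(n)$.
\end{theorem}

The proof uses dual approximation in the sense of Hochbaum and Shmoys~\cite{HS}. We
call a guess $T\ge T_{\min}$ \emph{accepted} if
\[
W(T):=\sum_{i=1}^c w_i\le mT
\qquad\text{and}\qquad
V(T):=\sum_{i=1}^c v_i\le mT.
\]

\begin{theorem}\label{thm:dual}
\begin{enumerate}
\item[(i)] Every $T\ge\OPT$ is accepted.
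\item[(ii)] For an accepted $T$, a schedule with makespan at most $3T/2$ can be
computed in time $\oh(n)$.
\end{enumerate}
\end{theorem}

Only large classes cause difficulty. Two of them need not fit on one machine even in
time $3T/2$, and yet the small gaps they leave may add up to many machines.
Section~\ref{sec:nice} handles instances without large classes, and
Sections~\ref{sec:general} and~\ref{sec:analysis} reduce the general case to this
one. Section~\ref{sec:search} finds an accepted $T\le\OPT$ in linear time.

\section{Preemptive Scheduling}

\subsection{Nice Instances}\label{sec:nice}

\begin{definition}
An instance is \emph{nice} for $T$ if it has no large class.
\end{definition}

In the next lemma, processing times may be any positive rationals.

\begin{lemma}\label{lem:nice}
Let an instance be nice for $T\ge T_{\min}$, and let $W(T)\le mT$. Then in time
$\oh(n+m)$ we can compute a schedule with makespan at most $3T/2$ in which no job of a
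cheap class starts before $T/2$.
\end{lemma}

\begin{proof}
Give each long class $k_i$ machines. By \eqref{eq:k}, $T-s_i<T/2$ and $k_i\ge1$, we
have $P_i\le k_i(3T/2-s_i)$. So Lemma~\ref{lem:wrap} schedules the class with $x_0=0$,
$x=s_i$ and $y=3T/2$. Place the short classes two to a machine, starting at time $0$.
If their number is odd, the last one is alone on its machine and ends by $3T/4$.

Let $\mu T$ be the total weight $\sum w_i$ of the long and short classes. We have used
$\lceil\mu\rceil\le m$ machines, and the cheap classes satisfy
$\sum a_i\le(m-\mu)T$. The windows $[T/2,3T/2]$ on the empty machines, preceded by the
window $[T,3T/2]$ on the machine of the unpaired short class if there is one, have
total length exactly $(m-\mu)T$. So Lemma~\ref{lem:wrap} schedules the cheap classes
with $x=T/2$, $y=3T/2$ and $x_0\in\{T/2,T\}$.
\end{proof}

\subsection{General Instances}\label{sec:general}

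Let $T$ be accepted and let $\ell$ be the number of large classes. Then $\ell\le m$,
because $\ell T\le V(T)\le mT$. The \emph{gap} of a large class $e$ is $g_e=T-a_e$,
so $0\le g_e<T/4$.

The algorithm maintains a residual instance $R$, which initially consists of all
classes that are not large. Its \emph{weight} is the sum of the $w_i$ over its current
classes. Removing the head of a light job $j$ from $R$ replaces $j$ by its tail, or
deletes $j$ if it is not big. This lowers the weight by $h_j$. If the class has no job
left, it disappears from $R$, and the weight falls by its setup time as well.

\para{Algorithm 1.}
\begin{enumerate}
\item List the jobs of the light classes, class by class, with the big jobs last in
each class.
\item For each large class $e$, perform one round on a new machine:
\begin{enumerate}
\item While the list is not empty and the weight of $R$ has fallen by less than $g_e$
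in this round, take the next job off the list and remove its head from $R$.
\item Starting at time $0$, schedule the heads of this round in reverse order, with
one setup per class. Then schedule $s_e$ and all jobs of $C_e$.
\end{enumerate}
\item Schedule $R$ on the other $m-\ell$ machines by Lemma~\ref{lem:nice}.
\end{enumerate}

\subsection{Analysis}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
(i) Take a schedule with makespan at most $T$, and let $L_i$ be the total time it
spends on setups and jobs of class $i$. Then $L_i\ge w_i$. For a class that is not
long, this follows from $L_i\ge a_i\ge w_i$. A machine processes at most $T-s_i$ units
of class $i$, so by \eqref{eq:k} a long class has more than $k_i$ setups, and
\[
L_i\ge k_is_i+P_i>k_is_i+k_i(T-s_i)=w_i.
\]
Summing over all classes gives $W(T)\le mT$.

Call a machine \emph{blocked} if it holds the only setup of some large class $e$. From
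the start of this setup until $C_e$ is finished, the machine processes no job of
another class, since that would force a second setup. This period is longer than
$3T/4$, so it contains $[T/4,3T/4]$. Moreover, the machine has less than $T/4$ time
for other classes, so all of these are light.

Let $b$ be the number of blocked machines. The $b$ large classes that block them
contribute $bT$ to $V(T)$. We claim that every other class $i$ takes at least $v_i$
time on the unblocked machines.
\begin{itemize}
\item A long, short or heavy class runs only there, and $L_i\ge w_i=v_i$.
\item A large class with at least two setups runs only there, and
$L_i\ge2s_i>T=v_i$.
\item A job $j$ of a light class can run on blocked machines only during
$[s_i,T/4]\cup[3T/4,T]$. As it never runs in parallel with itself, it receives at most
$T/2-s_i$ time on them. So it runs for at least $t_j-h_j$ on unblocked machines. If
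the class has a big job, it also has a setup there. The total is at least $r_i=v_i$.
\end{itemize}
Hence $V(T)\le bT+(m-b)T=mT$.

\medskip
(ii) We check the two groups of machines in Algorithm~1.

\emph{The machines of Step 2.} Consider the round of a large class $e$, and let
$j_1,\dots,j_q$ be the jobs taken in it, in this order. If $q=0$, the machine finishes
at $a_e\le T$. Otherwise let $i$ be the class of $j_q$, and let $D$ be the decrease in
weight caused by $j_1,\dots,j_{q-1}$. Since the loop continued, $D<g_e<T/4$. By
\eqref{eq:head}, none of $j_1,\dots,j_{q-1}$ is big.

A class other than $i$ that occurs in this round has its last listed job among
$j_1,\dots,j_{q-1}$. Big jobs are listed last, so this class has none. It has
therefore disappeared from $R$, and its setup time is counted in $D$. Consequently the
machine finishes by
\[
D+(s_i+h_{j_q})+a_e\le g_e+T/2+a_e=3T/2.
\]
The only job on this machine that can have a tail is $j_q$. Its head is scheduled
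first and ends at $s_i+h_{j_q}\le T/2$.

\emph{The machines of Step 3.} Initially $R$ has weight $W(T)-\sum_e a_e$, where $e$
ranges over the large classes. If every round lowers the weight by at least its gap,
the final weight is at most
\[
W(T)-\sum_e(a_e+g_e)=W(T)-\ell T.
\]
If some round does not, the list was exhausted. Then every light class has shrunk to
weight $r_i$, and the final weight is $V(T)-\ell T$. In both cases the weight is at
most $(m-\ell)T$. In particular, $R$ is empty if $m=\ell$.

The instance $R$ is nice, and its jobs still satisfy $s_i+t_j\le T$. So
Lemma~\ref{lem:nice} schedules it by time $3T/2$. Every tail starts at $T/2$ or later,
when its head is already finished. The whole schedule is therefore feasible, and each
step takes time $\oh(n)$.
\end{proof}

\subsection{Finding the Makespan}\label{sec:search}

\begin{lemma}\label{lem:search}
An accepted guess $T\le\OPT$ can be found in time $\oh(n)$.
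\end{lemma}

\begin{proof}
A \emph{term} is a function of $T$ that is affine on an interval $[\alpha,\beta)$,
possibly empty or unbounded, and zero elsewhere. For $T\ge T_{\min}$, each of $W$ and
$V$ is a sum of $\oh(n)$ terms, which can be listed in time $\oh(n)$. Indeed, class $i$
has each type on an interval of this form, and its weights there are affine in $T$,
except for $k_iT$ and $r_i$. These two decompose as follows.
\begin{itemize}
\item We have $P_i\le|C_i|(T-s_i)$, so $k_i<|C_i|$. The contribution $k_iT$ is thus the
sum, over $k=1,\dots,|C_i|$, of the terms equal to $T$ on
$[0,\min\{2s_i,\,s_i+P_i/k\})$.
\item The contribution $r_i$ is the sum of the term $s_i$ on
$[4s_i,\,2(s_i+\max_{j\in C_i}t_j))$ and, for each $j\in C_i$, the term $s_i+t_j-T/2$
on $[4s_i,\,2(s_i+t_j))$.
\end{itemize}

We maintain numbers $T_{\min}\le A\le B$ such that $A\le\OPT$ and $B$ is accepted. We
start with $A=T_{\min}$ and $B=\sum_i a_i\ge\OPT$. A term without an endpoint in the
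open interval $(A,B)$ is affine on all of $[A,B)$. We add up such terms as they arise,
keeping one affine function for $W$ and one for $V$.

While $(A,B)$ contains endpoints, let $M$ be their median, counted with multiplicity,
and test $M$. If it is accepted, set $B=M$. Otherwise $M<\OPT$ by
Theorem~\ref{thm:dual}(i), and we set $A=M$. An iteration takes time linear in the
number of endpoints in $(A,B)$ and at least halves this number. So all iterations
together take time $\oh(n)$.

At the end, $W$ and $V$ are affine on $[A,B)$. The accepted guesses in $[A,B)$ are then
the solutions of two non-strict linear inequalities. If there is a solution, we return
the least one, and otherwise we return $B$. The result $T$ is accepted. If
$\OPT\ge B$, then $T\le B\le\OPT$. If $\OPT<B$, then $\OPT$ is itself an accepted guess
in $[A,B)$, and again $T\le\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
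Compute $T$ by Lemma~\ref{lem:search} and apply Theorem~\ref{thm:dual}(ii). This gives
a schedule with makespan at most $\frac32T\le\frac32\OPT$ in time $\oh(n)$.
\end{proof}

\section{Conclusion}

Two load inequalities suffice for the ratio $3/2$, but they cannot certify a better
one. Take two machines and three classes, each with setup time $S>2$ and one job of
length $1$. For $T=4(S+1)/3$ all three classes are short, so $T$ is accepted. On the
other hand $\OPT\ge2S$, and $2S/T$ tends to $3/2$ as $S$ grows.

It would be interesting to know whether a few more inequalities and a similar greedy
pass give the ratio $4/3+\varepsilon$ of~\cite{DFJ} in near-linear time. To our
knowledge, it also remains open whether the unrestricted problem has a polynomial-time
approximation scheme, a question raised in~\cite{DJ}.

\end{document}
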